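\documentclass[aps,pre,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact limits of control for delayed measured systems
with uncertain parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Memory methods stabilize a fixed point under any measurement delay,
provided that its Lyapunov number $\lambda$ and its sensitivity $\mu$ to
the control parameter are known. We ask how much uncertainty in both can
be tolerated. For every compact set of pairs $(\lambda,\mu)$ and every
delay we determine the best decay rate that a single linear controller can
guarantee, for OGY control and for difference control. This rate is
approached by a rhythmic control with memory. For intervals the stability
border is obtained in closed form. In the presence of delay, no nonlinear
or adaptive controller guarantees a better rate uniformly in the dimension
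of the system.
\end{abstract}
\maketitle

\section{Introduction}

A controller that receives its measurements late has to predict, and a
prediction needs a model. In a chaotic system the errors of that model are
amplified during the delay. The useful question about a control scheme for
delayed measured systems is therefore how wrong its model may be.

For Poincar\'e-based chaos control, that is OGY control \cite{ogy} and the
time-discrete version \cite{biel} of Pyragas control \cite{pyr}, a delay of
$\tau$ periods restricts the Lyapunov numbers that the unmodified schemes
can handle \cite{borders}. Claussen and Schuster \cite{cs,review} removed
this restriction with linear predictive logging control (LPLC) and memory
difference control (MDC). Both set all eigenvalues of the loop to zero.
Their gains are computed from the exact Lyapunov number $\lambda$ and the
exact sensitivity $\mu$. The same holds for the rhythmic schemes of
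Refs.~\cite{biel,stemmler,cs}. Dynamic difference controllers for general
known systems were given in Ref.~\cite{yhu}.

For uncertain parameters the picture is less complete. Tannenbaum
\cite{tann} found the largest tolerable error in the gain for
time-invariant controllers, and errors in a single pole can be treated
similarly \cite{kt}. For several parameters that enter through a rank-one
perturbation, the time-invariant design problem has an infinite-dimensional
convex formulation \cite{rm}. Dmitrishin, Khamitova and Stokolos
\cite{dks} showed, for known $\mu$ and no delay, that a connected set of
multipliers stabilized by one time-invariant linear difference controller
has diameter at most 4. They asked for necessary and sufficient conditions
on the set.

Periodic gains are known to help. They stabilize any finite family of
stabilizable systems \cite{kpt}, and they are the basis of act-and-wait
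control \cite{insp}. Recently Shakouri, Heidema and van Waarde \cite{shw}
showed that a nonlinear switching controller stabilizes every compact
family of stabilizable systems, whereas linear dynamic feedback fails for
some families. We know of no earlier criterion that decides, when $\lambda$
and $\mu$ are both uncertain, which families admit a linear controller with
time-dependent gains.

In this paper we give that criterion, together with the optimal decay rate,
for an arbitrary compact set of pairs $(\lambda,\mu)$ and an arbitrary
delay. The gains enter the closed loop nonlinearly. Our main step is to
show that, with delay, the multipliers of the loop over one control period
nevertheless fill out a dense subset of an affine space of polynomials in
$\lambda$ and $\mu$. The design problem thus becomes convex, and its
long-period limit can be computed. Known parameters are the special case of
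rate zero.

The paper is organized as follows. Section~\ref{sec:set} fixes the
notation. Section~\ref{sec:ogy} first shows the limitation of
time-invariant schemes and then treats rhythmic memory control and its
optimal rate. Unknown fixed points are discussed in Sec.~\ref{sec:diff}, and
higher dimensions and nonlinear controllers in Sec.~\ref{sec:dim}. The
general proofs are given in Appendices~\ref{app:gain} to \ref{app:nl}.

\section{Control with uncertain parameters}
\label{sec:set}

\subsection{Delayed measured maps}

Near the fixed point, placed at $x^*=0$, the Poincar\'e iteration in the
unstable direction is
\begin{equation}
x_{t+1}=\lambda x_t+\mu r_t .
\label{eq:sys}
\end{equation}
The constant pair $(\lambda,\mu)$ is only known to lie in a nonempty
compact set $K$. For a one-dimensional map $K$ is real. To cover the modes
of higher-dimensional maps we allow any compact $K\subset\mathbb C^2$ that
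is invariant under complex conjugation. We write $\|p\|_K=\max_K|p|$.

The delay $\tau$ is a known integer, and we put $\sigma=\tau+1$. OGY
control ($d=0$) feeds back $y_j=x_j$. Difference control ($d=1$) feeds back
$y_j=x_j-x_{j-1}$ and does not need the position of the fixed point. The
general linear controller, switched on at $t=0$, is
\begin{equation}
r_t=\sum_{j=d}^{t-\tau}\varepsilon_{t,j}\,y_j ,
\label{eq:ctrl}
\end{equation}
with real gains that do not depend on $(\lambda,\mu)$. Empty sums are zero.
Stored control amplitudes and other linear internal states, started at
zero, can be eliminated recursively. Thus Eq.~(\ref{eq:ctrl}) includes
LPLC, MDC and all rhythmic schemes.

The solution has the form $x_t=p_t(\lambda,\mu)x_0$. We define the optimal
rate $\rho_d(K)$ as the infimum of all $\varrho>0$ for which some
controller satisfies
\begin{equation}
\|p_t\|_K\le C\varrho^{\,t}\quad\text{for all }t
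\label{eq:rate}
\end{equation}
with some constant $C$. We call $K$ stabilizable if $\rho_d<1$. If a
time-invariant or periodic controller of finite order stabilizes each pair
in $K$, then it satisfies Eq.~(\ref{eq:rate}) with some $\varrho<1$, by
compactness.

\subsection{The polynomials generated by the loop}

A factor $\lambda$ takes one time step, while a passage through the
feedback loop takes at least $\sigma$ steps. We therefore assign the degree
$a+\sigma b$ to $\lambda^a\mu^b$. Degree and homogeneity are meant in this
sense throughout.

By induction, $p_T$ has degree at most $T$. For $\mu=0$ the control has no
effect, so $p_T(\lambda,0)=\lambda^T$. For $d=1$ and $\lambda=1$ all
differences vanish, so $p_T(1,\mu)=1$. Hence $p_T$ lies in the affine space
\begin{equation}
\mathcal P_T=\bigl\{\lambda^T+\mu(\lambda-1)^dQ:\ \deg Q\le T-\sigma-d\bigr\},
\label{eq:PT}
\end{equation}
where $Q(\lambda,\mu)$ runs over real polynomials. We set
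\begin{equation}
c_T=\min_{p\in\mathcal P_T}\|p\|_K .
\label{eq:cT}
\end{equation}
This is a linear Chebyshev approximation problem, and every controller has
$\|p_T\|_K\ge c_T$.

\section{OGY control: time-invariant and rhythmic memory control}
\label{sec:ogy}

\subsection{Time-invariant control}

We first show that time-invariant schemes, including LPLC and MDC, are
fragile even if $\mu\ne0$ is known. The argument is the conformal mapping
method of Refs.~\cite{tann,kt,dks}. Let $\lambda$ range over
$E=[\lambda_0-h,\lambda_0+h]$.

In terms of the backward shift $w$, a time-invariant controller is
$r=w^\tau[A(w)/B(w)]x$ with polynomials $A,B$ and $B(0)=1$. Stability means
that $(1-\lambda w)B-\mu w^\sigma A$ has no zero in $|w|\le1$. If this holds
on $E$, the function $Z(w)=1/w-\mu w^\tau A/B$ takes no value in $E$ on that
disc.

The complement of $E$ is mapped onto the unit disc by the solution
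$\Phi=u+u^3+2u^5+\cdots$ of $\Phi=u(1+\Phi^2)$, where
$u=h/[2(Z-\lambda_0)]$. So $\Phi$ is a holomorphic function of $w$ with
modulus less than one on the closed disc. Moreover
\[
u=\frac h2\,\frac{w}{1-\lambda_0w}+O(w^{\sigma+1}).
\]
All contributions to the coefficient of $w^\sigma$ in $\Phi$ have the same
sign, and the first is $h\lambda_0^\tau/2$. Cauchy's estimate gives
\begin{equation}
h<2\,|\lambda_0|^{-\tau}.
\label{eq:lti}
\end{equation}
The tolerance thus decays exponentially with the delay, whatever the length
of the memory.

\subsection{Rhythmic memory control (RMC)}

We now combine the two ideas that are used separately in Ref.~\cite{cs}.
The rule (\ref{eq:ctrl}) is applied for $t=0,\dots,T-1$. Then the memory is
cleared and the rule starts again. We call this rhythmic memory control.
Each period multiplies the state by $p_T$, so Eq.~(\ref{eq:rate}) holds for
every $\varrho>\|p_T\|_K^{1/T}$.

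For $\tau=1$ and $T=4$, for instance,
\begin{align*}
p_4={}&\lambda^4
+(\varepsilon_{1,0}+\varepsilon_{2,1}+\varepsilon_{3,2})\lambda^2\mu
+\varepsilon_{1,0}\varepsilon_{3,2}\,\mu^2\\
&+(\varepsilon_{2,0}+\varepsilon_{3,1})\lambda\mu+\varepsilon_{3,0}\,\mu ,
\end{align*}
which can be any element of $\mathcal P_4$. In general the coefficients of
$p_T$ are polynomials of high degree in the gains. Appendix~\ref{app:gain}
proves the following.

\emph{Let $\tau\ge1$ and let $T$ be a multiple of $\sigma$. The multipliers
$p_T$ that can be produced with real gains are dense in $\mathcal P_T$.
Hence the infimum of $\|p_T\|_K$ over all gains equals $c_T$.}

The proof is constructive. One solves the convex problem (\ref{eq:cT}) and
factorizes the homogeneous part of degree $T$ of the solution. After an
arbitrarily small perturbation, the remaining gains follow from a sequence
of linear equations.

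Since $p_T$ is the determinant of a Hessenberg matrix, this statement is
related to Dixon's theorem on determinantal representations of plane curves
\cite{dixon} and to Plestenjak's construction of such representations
\cite{ples}. Here the matrix must also be real and have the pattern of zeros
that the delay imposes.

\subsection{The optimal decay rate}

It remains to find the behaviour of $c_T$ for long periods. We add a
variable $\zeta$ of degree one and define
\begin{equation}
X=\bigl\{(v,\,v\lambda,\,v^\sigma\mu):\ |v|=1,\ (\lambda,\mu)\in K\bigr\}
\subset\mathbb C^3 .
\end{equation}
Its polynomial hull $\widehat X$ is the compact set of points
$(\zeta,\lambda,\mu)$ at which $|P|\le\|P\|_X$ for every polynomial $P$. It
contains the origin, because $P(0)$ is the mean of $P$ over $|v|=1$.

Each $p\in\mathcal P_T$ gives the homogeneous polynomial
$P=\zeta^Tp(\lambda/\zeta,\mu/\zeta^\sigma)$, and $\|P\|_X=\|p\|_K$. A bound
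on $K$ thus extends to all of $\widehat X$. But $P=\lambda^T$ wherever
$\mu=0$. With
\begin{equation}
R_0=\max\bigl\{|\lambda|:\ (\zeta,\lambda,0)\in\widehat X\bigr\}
\label{eq:R0}
\end{equation}
we obtain $c_T\ge R_0^T$. In other words, a linear controller designed for
$K$ is forced to act equally well on the whole hull, and the hull may
contain systems on which the control has no effect.

Appendix~\ref{app:rate} shows that $c_T^{1/T}\to R_0$, so there is no other
obstruction. Together with the density statement this gives our main result.

\emph{For every $K$ and every $\tau\ge1$,}
\begin{equation}
\rho_0(K)=R_0=\lim_{T\to\infty}c_T^{1/T}.
\label{eq:main}
\end{equation}
\emph{Every linear controller has $\|p_T\|_K\ge R_0^T$ for all $T$, and RMC
achieves every rate larger than $R_0$. In particular $K$ is stabilizable if
and only if $R_0<1$.}

The case without delay is exceptional, because real gains then cannot
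produce every polynomial. Its exact rate is given in
Appendix~\ref{app:zero}.

\subsection{Independent errors in $\lambda$ and $\mu$}
\label{sec:prod}

For $K=E\times G$ the hull can be computed. Let $E$ and $G$ be symmetric
about the real axis, and let each be a finite union of connected compact
sets with more than one point. Let $g_E$ be the Green function of the
unbounded component of the complement of $E$, with pole at infinity,
extended by zero. Define $g_G$ likewise. Appendix~\ref{app:prod} shows that,
for every $\tau\ge0$,
\begin{equation}
\rho_0=e^{-\gamma}\max\{|z|:\ g_E(z)\le\gamma\},\qquad
\gamma=\frac{g_G(0)}{\tau+1}.
\label{eq:prod}
\end{equation}
Sets reduced to a point are obtained as limits.

Take $|\lambda-\lambda_0|\le h$ and $|\mu/\mu_0-1|\le\delta<1$, with real
$\lambda_0$ and $\mu_0$. For complex discs, Eq.~(\ref{eq:prod}) gives
$\rho_0=h+|\lambda_0|\delta^{1/\sigma}$. For real intervals the level sets
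of $g_E$ are ellipses with major semiaxis $h\cosh\gamma$, and
$\cosh g_G(0)=1/\delta$. With $q=e^{-\gamma}$ we find
\begin{equation}
\rho_0=q|\lambda_0|+\frac{1+q^2}{2}\,h,\qquad
q^{\tau+1}=\frac{\delta}{1+\sqrt{1-\delta^2}} .
\label{eq:int}
\end{equation}
Setting $\rho_0=1$ gives the exact border for simultaneous errors in the
Lyapunov number and in the sensitivity.

The two edges of this border involve familiar quantities. For $h=0$ and
$\tau=0$ one recovers Tannenbaum's gain margin \cite{tann}. For
$\delta\to0$ the rate tends to $h/2$, the logarithmic capacity of $E$. Any
interval with $h<2$ can therefore be stabilized at any delay if $\mu$ is
known well enough. This exceeds the time-invariant bound (\ref{eq:lti}) by
the factor $|\lambda_0|^\tau$.

As an example, let $\tau=1$ and $-4\le\lambda\le-2$. By Eq.~(\ref{eq:lti}),
no time-invariant linear controller works, even for exactly known $\mu$. By
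Eq.~(\ref{eq:int}), RMC works if and only if $q<\sqrt{10}-3$, which means
$\delta<1/19$.

For intervals a nearly optimal multiplier can be written down. Let $C_j$ be
the Chebyshev polynomials, let $\xi=(\lambda-\lambda_0)/h$, and expand
$\lambda^T=\sum_j\alpha_jC_j(\xi)$. With
$m_j=\lfloor(T-j)/\sigma\rfloor$, the polynomial
\begin{equation}
p=\sum_{j=0}^T\alpha_jC_j(\xi)\,
\frac{C_{m_j}\bigl((1-\mu/\mu_0)/\delta\bigr)}{C_{m_j}(1/\delta)}
\end{equation}
belongs to $\mathcal P_T$. The denominators equal $\cosh(m_j\sigma\gamma)$
and are at least $q^{-(T-j-\tau)}/2$. Powers of $\xi$ have nonnegative
Chebyshev coefficients of one parity, so
$\sum_j|\alpha_j|\cosh j\gamma=(|\lambda_0|+h\cosh\gamma)^T$. Using
$q^{-j}\le2\cosh j\gamma$ we get
\begin{equation}
\rho_0^T\le c_T\le\|p\|_K\le4q^{-\tau}\rho_0^T .
\end{equation}
For $\tau\ge1$, any multiple $T$ of $\sigma$ that makes the right-hand side
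less than one is a sufficient period.

\section{Stabilization of unknown fixed points}
\label{sec:diff}

\subsection{Rhythmic memory difference control}

For $d=1$ the homogeneous polynomial $P$ equals $\lambda^T$ also where
$\lambda=\zeta$. Accordingly we define
\begin{equation}
R_1=\max\bigl\{|\lambda|:\ (\zeta,\lambda,\mu)\in\widehat X,\
\mu(\lambda-\zeta)=0\bigr\}.
\label{eq:R1}
\end{equation}
Appendices~\ref{app:gain} and \ref{app:rate} treat both values of $d$
together, with the following result.

\emph{Let $\tau\ge1$. If $T-1$ is a multiple of $\sigma$, the multipliers of
rhythmic memory difference control are dense in $\mathcal P_T$. For every
$K$,}
\begin{equation}
\rho_1(K)=R_1=\lim_{T\to\infty}c_T^{1/T},
\label{eq:maindiff}
\end{equation}
\emph{and every linear difference controller has $\|p_T\|_K\ge R_1^T$.}

If $K$ is finite and $\mu(\lambda-1)^d\neq0$ on $K$, interpolation gives
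$c_T=0$ for large $T$, so the rate is zero. For a single pair these are the
conditions under which LPLC and MDC apply.

\subsection{The cost of not knowing the fixed point}

Comparing Eqs.~(\ref{eq:R0}) and (\ref{eq:R1}), and using
Appendix~\ref{app:zero} for $\tau=0$, we have
\[
\rho_1=\max(\rho_0,\Gamma),\qquad
\Gamma=\max\{|\zeta|:(\zeta,\zeta,\mu)\in\widehat X\}.
\]
Clearly $\Gamma\le1$. The hull is invariant under the rotation that defines
$X$. Thus $\Gamma=1$ if and only if $\widehat X$ contains a point
$(1,1,\mu)$.

The section of $\widehat X$ at $\zeta=1$ is the polynomial hull of $K$. One
inclusion follows from $\{1\}\times K\subset X$, and the other by
homogenizing a separating polynomial. A real compact set is its own hull.
Therefore \emph{a real set $K$ is stabilizable by difference control if and
only if it is stabilizable by OGY control and contains no point with
$\lambda=1$.}

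For products, Appendix~\ref{app:prod} gives
\begin{equation}
\rho_1=\max\bigl(\rho_0,\ e^{-g_E(1)}\bigr).
\label{eq:proddiff}
\end{equation}
The second term is the convergence factor known from semi-iterative methods
for linear equations \cite{env}. For an interval that does not contain $1$
it equals $h/[\,|1-\lambda_0|+\sqrt{(1-\lambda_0)^2-h^2}\,]<1$. The border
$\delta<1/19$ of our example thus holds for difference control as well.

\section{Several unstable directions and nonlinear controllers}
\label{sec:dim}

Consider a $C^1$ map $\vec x_{t+1}=\vec F(\vec x_t,\vec r_t)$ whose
Jacobians $L=D_x\vec F$ and $M=D_r\vec F$ at the fixed point are square
matrices that commute. Suppose that their joint eigenvalues lie in $K$, and
apply RMC with the same scalar gains to all components. The map over one
period has the Jacobian $p_T(L,M)$, with eigenvalues $p_T(\lambda,\mu)$. So
the fixed point of the nonlinear system is locally exponentially stable
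whenever $\|p_T\|_K<1$. No eigenvectors have to be known.

This covers the setting of Appendices B and C of Ref.~\cite{cs}, where $M$
is known and invertible. Using $M\vec r$ as the control reduces $M$ to the
identity. The matrix $L$ may then be unknown, apart from a set that contains
its spectrum. An unknown scalar factor in $M$ can be included too.

If $L$ and $M$ are also normal, then $\|p_t(L,M)\|\le\|p_t\|_K$. The
constant in Eq.~(\ref{eq:rate}) then does not depend on the dimension. One
might hope to do better by identifying the system while controlling it. In
Appendix~\ref{app:nl} we show that this fails in high dimension.

\emph{For every $T$ there is a dimension $N=O(T^3)$ with the following
property. Take any deterministic control law, possibly nonlinear and
adaptive, that uses measurements delayed by $\tau$ steps. For $d=1$ the law
is not told $\vec x^*$. Then there is a linear system with real commuting
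normal $N\times N$ matrices $L,M$, joint eigenvalues in $K$, and an initial
state with $|\vec x_0-\vec x^*|=1$, such that}
\begin{equation}
|\vec x_T-\vec x^*|\ge c_T\ge R_d^T .
\label{eq:nl}
\end{equation}

For $\tau\ge1$, $\rho_d$ is therefore the best dimension-independent rate
among all deterministic controllers. This is consistent with
Ref.~\cite{shw}, where the constants depend on the family of systems and
hence on the dimension.

\section{Conclusions}

We have determined exactly which uncertainties in the Lyapunov number and in
the sensitivity can be overcome by linear control of a delayed measured map.
The answer is given by Eqs.~(\ref{eq:main}) and (\ref{eq:maindiff}), and
without delay by Eq.~(\ref{eq:zero}). It reduces to Eq.~(\ref{eq:int}) for
intervals. Rhythmic control with memory approaches the optimal rate and
tolerates uncertainties that defeat every time-invariant linear scheme.

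The results concern constant parameters and a known delay. We have not
bounded the size of the gains, the amplification of noise, or the basin of
attraction, and these may be unfavourable for long periods. The question of
Ref.~\cite{dks} is answered here for time-dependent gains only. Uncertain
matrices that do not commute are not covered.

\appendix

\section{Construction of the gains}
\label{app:gain}

Let $T=d+n\sigma$ with $n\ge1$. We call $s=t-\tau-j$ the age of the gain
$\varepsilon_{t,j}$, and write
$\varepsilon_j^{(s)}=\varepsilon_{j+\tau+s,\,j}$ for
$d\le j\le T-\sigma-s$. The gains of age zero are denoted by
$a_j=\varepsilon_j^{(0)}$.

Iterating Eq.~(\ref{eq:sys}) expresses $p_T$ as a sum over paths from $0$
to $T$, each weighted by the product of the weights of its moves. The moves
are:
\begin{itemize}
\item steps $t\to t+1$, of weight $\lambda$ and excess $0$;
\item jumps $j\to j+\sigma+s$, of weight $\mu\varepsilon_j^{(s)}$ and
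excess $s$;
\item for $d=1$ only, jumps $j-1\to j+\sigma+s$, of weight
$-\mu\varepsilon_j^{(s)}$ and excess $s+1$.
\end{itemize}
The paths of total excess $s$ give the homogeneous part $p_T^{[s]}$ of
degree $T-s$. It contains no gain of age greater than $s$.

Let $H_{u,v}$ be the sum over the paths from $u$ to $v$ of excess zero, with
$H_{u,u}=1$. It depends only on the vector $a$. For $d=1$ no jump of excess
zero starts at $0$, so $H_{0,v}=\lambda^dH_{d,v}$ for $v\ge d$. The leading
part of $p_T$ is thus
\begin{equation}
p_T^{[0]}=\lambda^dH_{d,T}.
\end{equation}
If a path of excess $s\ge1$ uses a gain of age $s$, then it does so in a
jump of excess $s$, and all its other moves have excess zero. Hence
\begin{equation}
p_T^{[s]}=\mu\lambda^d\sum_j\varepsilon_j^{(s)}H_{d,j}H_{j+\sigma+s,T}
+\cdots ,
\label{eq:tri}
\end{equation}
where the omitted terms contain only gains of age less than $s$.

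\emph{Step 1: the leading part.} Put $\Lambda=\lambda^\sigma$. The part of
degree $T$ of any $p\in\mathcal P_T$ has the form
\[
\lambda^d(\Lambda^n+f_1\Lambda^{n-1}\mu+\dots+f_n\mu^n).
\]
The bracket is a product of real factors $\Lambda+b\mu$ and
$\Lambda^2+b\Lambda\mu+b'\mu^2$. We divide the time interval $[d,T]$ into
one block for each factor, of length $\sigma$ or $2\sigma$ respectively.

In a short block starting at $u$ we set $a_u=b$. In a long block we set
\[
a_u=b',\qquad a_{u+\sigma}=1,\qquad a_{u+1}=b-b'-1 .
\]
This requires $\sigma\ge2$, and is the only place where $\tau\ge1$ is used.
All other $a_j$ are zero.

No jump of nonzero weight leaves its block. In a long block the jump from
$u+1$ overlaps both of the others and cannot be combined with either. So
that block contributes $\Lambda^2+b\Lambda\mu+b'\mu^2$, and $H_{d,T}$ is the
required product.

\emph{Step 2: a spanning property.} Call $a$ regular if, for each
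$s=1,\dots,(n-1)\sigma$, the products $H_{d,j}H_{j+\sigma+s,T}$ in
Eq.~(\ref{eq:tri}) span all homogeneous polynomials of degree
$(n-1)\sigma-s$.

To exhibit one regular vector, choose distinct real $b_0,\dots,b_{n-1}$. Put
$a_{d+l\sigma}=b_l$ and all other $a_j=0$. Let $\ell_l=\Lambda+b_l\mu$ and
$k=\lceil s/\sigma\rceil$. For $j=d+i\sigma$ with $0\le i\le n-1-k$,
\[
H_{d,j}H_{j+\sigma+s,T}=\lambda^{k\sigma-s}B_i,\qquad
B_i=\prod_{l=0}^{i-1}\ell_l\prod_{l=i+k+1}^{n-1}\ell_l .
\]
At $(\Lambda,\mu)=(-b_i,1)$ we have $B_i\ne0$, while $B_{i'}=0$ for all
$i'>i$. The $n-k$ polynomials $B_i$ are therefore linearly independent. The
space to be spanned has the basis $\lambda^{(n-1)\sigma-s-m\sigma}\mu^m$
with $0\le m\le n-1-k$, so it also has dimension $n-k$. Thus this $a$ is
regular.

For each $s$, the spanning property is implied by the nonvanishing of a
minor that is a polynomial in $a$. We have just seen that one such minor is
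not identically zero. The regular vectors are consequently dense.

\emph{Step 3: the lower parts.} Let $p\in\mathcal P_T$ have the leading part
$\lambda^dH_{d,T}(a)$. Choose a regular $a'$ close to $a$ and put
\[
p'=p+(\lambda-1)^d\,[H_{d,T}(a')-H_{d,T}(a)] .
\]
The bracket is divisible by $\mu$ and homogeneous of degree $n\sigma$. Hence
$p'\in\mathcal P_T$, its leading part is $\lambda^dH_{d,T}(a')$, and
$p'\to p$ as $a'\to a$. We show that $p'$ can be produced exactly.

Take $a'$ as the gains of age zero. Suppose that the gains of age less than
$s$ have been chosen so that $p'-p_T$ has degree at most $T-s$, the others
being zero. Both polynomials lie in $\mathcal P_T$, so
\[
p'-p_T=\mu(\lambda-1)^dS,\qquad \deg S\le(n-1)\sigma-s .
\]
The part of degree $T-s$ of this difference is $\mu\lambda^d$ times a
homogeneous polynomial of degree $(n-1)\sigma-s$. By Eq.~(\ref{eq:tri}) and
regularity, it can be cancelled by a choice of the gains of age $s$. The
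parts of higher degree are not changed. After the step $s=(n-1)\sigma$ we
have $S=0$, that is $p_T=p'$.

Steps 2 and 3 hold for all $\tau\ge0$. Together with Step 1 they prove the
density statements of Secs.~\ref{sec:ogy} and \ref{sec:diff}.

\section{The limit of long periods}
\label{app:rate}

Let $F$ and $W$ be real homogeneous polynomials in $(\zeta,\lambda,\mu)$ of
positive degree. We claim that
\begin{equation}
\lim_{k\to\infty}\inf_S\|F^k+WS\|_X^{1/k}
=\max_{\widehat X\cap\{W=0\}}|F| ,
\label{eq:gelf}
\end{equation}
where $S$ runs over the real homogeneous polynomials of degree
$k\deg F-\deg W$.

We use two standard facts \cite{gam}. First, the closure $\mathcal A$ of the
polynomials in $C(X)$ is a Banach algebra whose characters are the
evaluations at the points of $\widehat X$. Second, in a commutative Banach
algebra with unit, $\lim\|f^k\|^{1/k}$ is the maximum of $|\chi(f)|$ over
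all characters $\chi$.

Let $I$ be the closure of $W\mathcal A$. It is a proper ideal, because $W$
vanishes at $0\in\widehat X$. The characters of $\mathcal A/I$ are the points
of $\widehat X$ with $W=0$. The norm of $F^k$ in $\mathcal A/I$ is the
infimum of $\|F^k+WS\|_X$ over all complex polynomials $S$. This proves
Eq.~(\ref{eq:gelf}) with unrestricted $S$.

The homogeneous part of degree $m$ of a polynomial $P$ is the mean of
$v^{-m}P(v\zeta,v\lambda,v^\sigma\mu)$ over $|v|=1$. Its norm on $X$ is
therefore at most $\|P\|_X$, and we may take $S$ homogeneous. Since $X$ is
invariant under conjugation, replacing the coefficients of $S$ by their real
parts does not increase the norm either. This proves the claim.

Now take $F=\lambda$ and $W=\mu(\lambda-\zeta)^d$. Setting $\zeta=1$
identifies the polynomials $\lambda^T+WS$ with the elements of
$\mathcal P_T$ and preserves the norm. Hence $c_T^{1/T}\to R_d$. Evaluation
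at the points of $\widehat X\cap\{W=0\}$ gives $c_T\ge R_d^T$ for all $T$,
so $\rho_d\ge R_d$.

Conversely, let $\tau\ge1$ and $\varrho>R_d$. Choose $T=d+n\sigma$ with
$c_T<\varrho^T$. By Appendix~\ref{app:gain} there are gains with
$\|p_T\|_K<\varrho^T$, and RMC with these gains satisfies
Eq.~(\ref{eq:rate}). This proves Eqs.~(\ref{eq:main}) and
(\ref{eq:maindiff}).

\section{Control without delay}
\label{app:zero}

For $\tau=0$ the leading part of $p_T$ is
$\lambda^d\prod_j(\lambda+a_j\mu)$, which has only real linear factors. Let
\[
\beta=\inf_F\ \max_{\widehat X\cap\{\zeta=0\}}|F(\lambda,\mu)|^{1/\deg F},
\]
where $F$ runs over the nonempty products of factors $\lambda+b\mu$ with
real $b$. Then
\begin{equation}
\rho_d=\max(R_d,\beta)\qquad(\tau=0).
\label{eq:zero}
\end{equation}

At $\zeta=0$ the homogenized $p_T$ equals its leading part. Thus
$\|p_T\|_K\ge\beta^T$, which with Appendix~\ref{app:rate} gives the lower
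bound.

For the upper bound, take an $F$ of degree $m$ that nearly attains $\beta$.
Replacing $F$ by $\lambda F^k$ with large $k$, we may assume that it
contains the factor $\lambda$. Write $F=\lambda^m+\mu\lambda^dS_0$ and put
$\widetilde F=\lambda^m+WS_0$, with $W=\mu(\lambda-\zeta)^d$. Then
$\widetilde F=\lambda^m$ where $W=0$, and $\widetilde F=F$ where $\zeta=0$.

Apply Eq.~(\ref{eq:gelf}) to $\widetilde F$ and $\zeta W$, and set
$\zeta=1$. This yields elements of $\mathcal P_{mk}$ with leading part
$F^k$. The $k$th roots of their norms tend to the larger of $R_d^m$ and the
maximum of $|F|$ on $\widehat X\cap\{\zeta=0\}$. By Steps 2 and 3 of
Appendix~\ref{app:gain}, they can be approximated by multipliers of RMC.
This proves Eq.~(\ref{eq:zero}).

The term $\beta$ cannot be dropped. Let $K$ be the real circle
$\lambda^2+\mu^2-2\kappa\mu=0$ with $\kappa>0$. The left-hand side lies in
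$\mathcal P_2$ for $d=0$, so $R_0=0$. However, the map
\[
v\mapsto\Bigl(v,\ \kappa\frac{v^2-1}{2i},\ -\kappa\frac{(v-1)^2}{2}\Bigr)
\]
sends the unit circle into $X$. By the maximum principle
$(0,i\kappa/2,-\kappa/2)\in\widehat X$. At this point
$|\lambda+b\mu|\ge\kappa/2$ for all real $b$, so $\beta\ge\kappa/2$.

\section{Product sets}
\label{app:prod}

We use the following facts for sets as in Sec.~\ref{sec:prod}
\cite{rans,klim}. The function $g_E$ is continuous, and it is the supremum
of $k^{-1}\ln|f|$ over the polynomials $f$ of degree at most $k$, $k\ge1$,
with $\|f\|_E\le1$. At infinity,
$\ln|z|-g_E(z)\to\ln\operatorname{cap}E$. There are monic polynomials $f_k$
of degree $k$ with $\|f_k\|_E^{1/k}\to\operatorname{cap}E$. Finally,
Siciak's product theorem \cite{sic,klim} states that a polynomial $f(z,v)$
of ordinary total degree at most $T$ satisfies
\[
|f(z,v)|\le\|f\|_{E\times G'}\exp\bigl[T\max(g_E(z),g_{G'}(v))\bigr].
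\]

We show that, for $\zeta\ne0$, the point $(\zeta,\zeta z,\zeta^\sigma u)$
lies in $\widehat X$ if and only if
\begin{equation}
\ln|\zeta|+\max\bigl(g_E(z),\,g_G(u)/\sigma\bigr)\le0 .
\label{eq:hull}
\end{equation}
Necessity follows by testing with homogenized polynomials in $\lambda$ alone
and in $\mu$ alone.

For sufficiency take $G'=\{v:v^\sigma\in G\}$, for which
$g_{G'}(v)=g_G(v^\sigma)/\sigma$. Siciak's theorem, applied to
$P(1,z,v^\sigma)$, gives $|P|\le\|P\|_X$ at the point for all homogeneous
$P$. A general $P$ of degree $m$ has at most $m+1$ homogeneous parts, each
of norm at most $\|P\|_X$. So $|P|\le(m+1)\|P\|_X$ at the point. Applying
this to $P^k$ and letting $k\to\infty$ removes the factor.

Let $R$ be the right-hand side of Eq.~(\ref{eq:prod}). By
Eq.~(\ref{eq:hull}), the points with $\mu=0$ and $\zeta\neq0$ contribute
$\sup_z|z|\exp[-\max(g_E(z),\gamma)]$ to $R_0$. On the set $g_E\le\gamma$
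the maximum of this expression is $R$. On its complement,
$\ln|z|-g_E(z)$ is subharmonic, including at infinity, so it is at most
$\ln R$ by the maximum principle. In particular
$\operatorname{cap}E\le R$.

At the points with $\zeta=0$, testing with the homogenized $f_k$ gives
$|\lambda|\le\operatorname{cap}E\le R$. Hence $R_0=R$. The choice
$F=\lambda$ also gives $\beta\le R$, so Eq.~(\ref{eq:prod}) includes
$\tau=0$. Setting $z=1$ in Eq.~(\ref{eq:hull}) and choosing $u\in G$ gives
$\Gamma=e^{-g_E(1)}$, and hence Eq.~(\ref{eq:proddiff}).

If compact sets $K_i$ decrease to $K$, then $\|p\|_{K_i}$ decreases to
$\|p\|_K$ for each $p$. Since $R_d=\inf_T\inf_p\|p\|_K^{1/T}$, the values
$R_d(K_i)$ decrease to $R_d(K)$. Together with
$R_d(K)\le\rho_d(K)\le\rho_d(K_i)$, this justifies the limits in which $E$
or $G$ shrinks to a point.

\section{Nonlinear and adaptive controllers}
\label{app:nl}

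We use the resisting oracle of Nemirovski and Yudin \cite{ny}. Chen and
Hazan \cite{ch} used such an argument to prove exponential lower bounds for
the control of unknown systems. Here it gives the exact rate. We may assume
$c_T>0$.

\emph{A worst-case measure.} Let $p^*$ attain $c_T$, and let $V$ be the real
vector space $\mathcal P_T-p^*$. Each $\theta\in K$ with
$|p^*(\theta)|=c_T$ defines a functional
$f\mapsto\operatorname{Re}[\,\overline{p^*(\theta)}f(\theta)]$ on $V$. Zero
lies in the convex hull of these functionals. Otherwise some $f\in V$ would
make all of them negative, and adding a small positive multiple of $f$ would
reduce $\|p^*\|_K$. This is Kolmogorov's criterion.

By Carath\'eodory's theorem, $\dim V+1=O(T^2)$ points suffice to represent
zero. Symmetrizing the weights under conjugation gives a probability measure
$\nu$ on $O(T^2)$ points of $K$ with
\begin{equation}
\int|p^*+f|^2d\nu=c_T^2+\int|f|^2d\nu\ge c_T^2\qquad(f\in V).
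\label{eq:nu}
\end{equation}

Let $\mathcal H_0$ be the real Hilbert space of the functions in $L^2(\nu)$
with $f(\bar\theta)=\overline{f(\theta)}$. Let
$\mathcal H=\mathcal H_0\oplus\dots\oplus\mathcal H_T$ consist of $T+1$
copies, and put $N=\dim\mathcal H$. Multiplication by $\lambda$ and by $\mu$
in each copy defines commuting normal operators $\hat L,\hat M$ with joint
eigenvalues in $K$.

\emph{The system.} We construct an isometry $U:\mathcal H\to\mathbb R^N$
step by step, such that $\vec x_t-\vec x^*=U\xi_t$ and $\vec r_t=U\eta_t$,
where
\[
\xi_{t+1}=\hat L\xi_t+\hat M\eta_t,\qquad \xi_0=1\in\mathcal H_0 .
\]
For $d=0$ let $\vec x^*=0$. For $d=1$ let $\vec x^*=-U\xi_0$, so that
$\vec x_0=0$. In both cases the data available at time $t$ are the vectors
$\vec x_j=U(\xi_j-d\,\xi_0)$ with $0\le j\le t-\tau$.

Let $D_t$ be the span of these $\xi_j-d\,\xi_0$ and of
$\eta_0,\dots,\eta_{t-1}$. By induction, $D_t$ and $\xi_t$ lie in
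$\mathcal H_0\oplus\dots\oplus\mathcal H_t$, and $U$ has so far been fixed
only on a subspace of $D_t$. We extend it isometrically to $D_t$. The
control law then returns a definite vector
\[
\vec r_t=U\eta'+\vec r_\perp,\qquad \eta'\in D_t,\quad
\vec r_\perp\perp UD_t .
\]
Choose $\eta''\in\mathcal H_{t+1}$ with $|\eta''|=|\vec r_\perp|$. It is
orthogonal to $D_t$, so we may define $U\eta''=\vec r_\perp$ and put
$\eta_t=\eta'+\eta''$. After the step $t=T-1$ we extend $U$ to all of
$\mathcal H$ and set $L=U\hat LU^{-1}$, $M=U\hat MU^{-1}$. For this system
the law produces exactly the constructed trajectory.

The vectors $\eta''$ have no component in $\mathcal H_0$. By induction, the
$\mathcal H_0$ component of $\eta_t$ is therefore a real linear combination
of those of $\xi_j-d\,\xi_0$ with $j\le t-\tau$. Thus the $\mathcal H_0$
components obey Eqs.~(\ref{eq:sys}) and (\ref{eq:ctrl}) for some real gains.
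The $\mathcal H_0$ component of $\xi_T$ is then an element of
$\mathcal P_T$, and Eq.~(\ref{eq:nu}) gives $|\xi_T|\ge c_T$. This proves
Eq.~(\ref{eq:nl}).

\end{document}
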